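\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
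\newtheorem{example}[equation]{Example}

\begin{document}
\title{Rigidity for Cones and for Reductive Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a motivic cohomology theory with finite coefficients prime to the characteristic cannot distinguish a $\G_m$-scheme over a cone from its pullback to the completion at the vertex. The reason is that torsion theories with transfers are invariant under the Henselian disc over any base. This also gives the Suslin and Gabber rigidity theorems for all linearly reductive groups and, for equivariant $K$-theory, rigidity for arbitrary Henselian pairs.
\end{abstract}
\maketitle

\section{Introduction}

Rigidity theorems assert that a cohomology theory with finite coefficients has the same value on a Henselian scheme as on its closed fiber. For algebraic $K$-theory they go back to Suslin \cite{Sus83}, Gillet--Thomason \cite{GT84} and Gabber \cite{Gab92}. Suslin and Voevodsky \cite{SV96} showed that homotopy invariance and transfers suffice at a smooth point. Their argument fibers a neighborhood of the point in smooth curves and removes one dimension at a time. This breaks down at a singular point, which has no such tower of fibrations, and at a fixed point of a group action, whose tangent space may contain no invariant line. Heller, Ravi and {\O}stv{\ae}r \cite{HRO} carried it out for finite groups all of whose representations are sums of characters.

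In this paper we remove all dimensions at once, by contracting along the orbits of the multiplicative group. Our first main result applies to arbitrarily singular cones and to every theory represented in the stable motivic homotopy category $\SH$. Theorem~\ref{thm:contraction} gives a version for conic motivic sheaves over any base ring.

\begin{theorem}[Contraction principle]\label{thm:A}
Let $R=\bigoplus_{i\ge0}R_i$ be a graded algebra of finite type over a field $k=R_0$. Let $R^h$ and $\widehat R$ be its Henselization and completion at the vertex. Let $X$ be a $\G_m$-scheme of finite type over $k$ with an equivariant map $X\to\spec(R)$. For every $E\in\SH(k)$ and every $n$ invertible in $k$, the maps
\[
E^{*,*}(X;\Z/n)\to E^{*,*}(X\otimes_RR^h;\Z/n)\to E^{*,*}(X\otimes_R\widehat R;\Z/n)
\]
are isomorphisms.
\end{theorem}

The scheme $X$ need not be smooth, nor proper over the cone. It may be the cone itself, the punctured cone, an equivariant resolution, or the complement of a homogeneous hypersurface. The theories covered include algebraic $K$-theory in all degrees, negative ones included \cite{Cis13,Wei89}, motivic cohomology, algebraic cobordism and stable cohomotopy.

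Our second main result is the equivariant rigidity theorem. By an \emph{equivariant torsion theory} we mean a presheaf as in Definition~\ref{def:theory}. Examples are the mod $n$ theories represented by equivariant motivic spectra, equivariant $K$-theory mod $n$, and the homotopy invariant torsion pseudo pretheories of \cite{HRO}.

\begin{theorem}\label{thm:B}
Let $G$ be a linearly reductive affine group scheme of finite type over a field $k$, and let $F$ be an equivariant torsion theory.
\begin{enumerate}
\item Let $Z\subseteq X$ be an equivariant closed immersion of smooth affine $G$-schemes. Let $X^h_Z$ be the pullback of $X$ to the Henselization of $X\git G$ along $Z\git G$. Then restriction is an isomorphism
\[
F(X^h_Z)\xrightarrow{\ \cong\ }F(Z).
\]
\item Let $B$ be any commutative $k$-algebra with $G$-action, and let $J$ be an invariant ideal such that $(B^G,J^G)$ is Henselian. For $n$ invertible in $k$, reduction induces an equivalence on connective equivariant $K$-theory mod $n$,
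\[
K^G(B)/n\xrightarrow{\ \simeq\ }K^G(B/J)/n .
\]
The same holds when $G$ is a finite group and $B$ is any $\Z[1/n|G|]$-algebra.
\end{enumerate}
\end{theorem}

For $Z$ a closed orbit, part (1) is Gabber rigidity. It implies Suslin rigidity in every relative dimension, with no compactification hypothesis (Corollary~\ref{cor:suslin}). By the slice theorem of \cite{AHR}, it applies at any smooth closed point with linearly reductive stabilizer of an algebraic stack that has affine diagonal and is of finite type over an algebraically closed field.

For the trivial group, part (1) is due to Ananyevskiy--Druzhinin \cite{AD} and Druzhinin \cite{Dru} in the case of motivic spectra, and part (2) is Gabber's theorem. Equivariant $K$-theory of Henselian local rings with trivial action is treated in \cite{YO09} and \cite{Kri10}. Nontrivial actions first appear in \cite{HRO}. Naumann and Ravi \cite{NR} proved part (2) for finite $G$ when $n$ is prime to $|G|$, which lets them decompose $K$-theory over fixed loci. We need neither restriction. Precursors of Theorem~\ref{thm:A} are Danilov's comparison of the class groups of $R$ and $\widehat R$ \cite{Dan68}, and the injectivity theorem of Kamoi--Kurano for $G_0$ \cite{KK02}. Its analog for constructible sheaves is the contraction lemma of \cite{Spr84,Bra03}.

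The proofs rest on one statement. Scalar multiplication does not define an $\A^1$-homotopy on $\spec(R^h)$, but it does define a homotopy parametrized by the Henselization of the affine line along its whole closed fiber. We show that torsion theories are invariant under such homotopies (Theorem~\ref{thm:disc}). The compactification needed for this comes from an argument of Zariski \cite{Zar62}. We then use the relative Picard group as in \cite{SV96}, and the torsion condition of \cite{AD,Dru}. The passage to singular rings in Theorem~\ref{thm:B}(2) follows \cite{Gab92} and \cite{CMM}. The method requires transfers and invertible coefficients. It says nothing about unstable group homology, and it does not recover the results of \cite{CMM,NR} at the residue characteristic.

Section~\ref{sec:prelim} introduces the Henselian disc and the two kinds of theories that we consider. Section~\ref{sec:comp} contains the geometry. Invariance under the disc and Theorem~\ref{thm:A} are proved in Section~\ref{sec:cones}, and Theorem~\ref{thm:B} in Section~\ref{sec:groups}. In Section~\ref{sec:gersten} we compute Chow groups of Henselian quotient singularities, and find the Chow groups of $BG$ in the cohomology of the equivariant Gersten complex.

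\section{Preliminaries}\label{sec:prelim}

Rings are commutative, except for the rings $\Lambda_V$ of Section~\ref{sec:groups}. Schemes are quasi-compact and quasi-separated. Functors on smooth algebras are extended to ind-smooth algebras by filtered colimits, and we write $F(A)$ for $F(\spec(A))$.

\subsection{The Henselian disc}
We use the following facts on Henselian pairs; see \cite[Tag 09XD]{Stacks} and \cite[\S3]{CMM}.
\begin{enumerate}
\item[(H1)] The Henselization of $A$ along $I$ is the filtered colimit of the \'etale $A$-algebras $A'$ with $A/I=A'/IA'$. It is universal among Henselian pairs under $(A,I)$, and it commutes with finite base change.
\item[(H2)] If $(A,I)$ is Henselian, $A'$ is finite over $A$, and $J\subseteq\sqrt{IA'}$ is an ideal, then $(A',J)$ is Henselian. In that case $1+J$ is $m$-divisible for every $m$ invertible in $A$.
\item[(H3)] Being Henselian depends only on $I$ as a nonunital ring, and is stable under limits of nonunital rings.
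\end{enumerate}

\begin{definition}
For a Henselian pair $(A,I)$, the \emph{Henselian disc} $A\{t\}$ is the Henselization of $A[t]$ along $IA[t]$. Evaluation at $0$ and $1$ extends to maps $e_0,e_1:A\{t\}\to A$.
\end{definition}

\begin{lemma}\label{lem:graded}
Let $R=\bigoplus_{i\ge0}R_i$ be a graded ring and let $(R_0,I_0)$ be a Henselian pair, for instance $I_0=0$. Let $R^h$ be the Henselization of $R$ along $I=I_0+R_+$. The map $R\to R[t]$ sending $r\in R_i$ to $t^ir$ extends to a map
\[
\alpha:R^h\to R^h\{t\}.
\]
Moreover $e_1\alpha$ is the identity, and $e_0\alpha$ is the composite $R^h\to R^h/R_+R^h=R_0\to R^h$.
\end{lemma}
\begin{proof}
The map sends $I$ into $IR[t]$. All assertions follow from (H1).
\end{proof}

\subsection{Pseudo pretheories}
The following is the notion of \cite[\S10]{FS02}, over an arbitrary ring $R$.

\begin{definition}\label{def:pseudo}
A \emph{pseudo pretheory} over $R$ is an additive presheaf $F$ of abelian groups on smooth affine $R$-schemes with transfers $\Tr_D:F(W)\to F(S)$. Here $W\to S$ is a smooth affine relative curve, and $D\subset W$ is an effective Cartier divisor, finite and flat of constant positive degree over $S$. We require the following.
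\begin{enumerate}
\item Transfers commute with base change in $S$.
\item If $D$ is the image of a section $s$, then $\Tr_D=s^*$.
\item If $\OO(D)|_{D'}$ is trivial, then $\Tr_{D+D'}=\Tr_D+\Tr_{D'}$.
\end{enumerate}
We call $F$ \emph{torsion} if each of its sections is killed by an integer invertible in $R$.
\end{definition}

\subsection{Motivic spectra}
For the six operations and continuity of $\SH$ over general schemes see \cite[Appendix C]{Hoy14}. Given $E\in\SH(S)$ and $g:X\to S$, put $E^{p,q}(X)=\Hom(\one_X,\Sigma^{p,q}g^*E)$. Cohomology with $\Z/n$-coefficients is the cohomology of the cofiber $E/n$. For $m\ge1$ set
\[
m_\epsilon=\sum_{i=0}^{m-1}\langle(-1)^i\rangle\in\End(\one).
\]
We have $(mm')_\epsilon=m_\epsilon m'_\epsilon$. The $m$th power map of the pointed scheme $\G_m$ induces $m_\epsilon$ in $\SH(\Z)$ \cite{DI13}.

\begin{definition}
A spectrum $E\in\SH(S)$ is \emph{torsion} if $E[m_\epsilon^{-1}]=0$ for some $m$ invertible on $S$.
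\end{definition}

Every cohomology class of such a spectrum is killed by $(m^r)_\epsilon$ for some $r$. The condition is preserved by pullback and by extension by zero.

\begin{example}\label{ex:torsion}
Let $n$ be invertible on $S$. If $2$ is invertible too, then $E/n$ is torsion, because $n$ divides $(2n)_\epsilon$. If $\langle-1\rangle$ acts as the identity on $E$, then $E/n\simeq E/n_\epsilon$ is torsion. This covers oriented $E$, and all $E$ in characteristic $2$. Hence $E/n$ is always torsion when $S$ is a scheme over a field.
\end{example}

We recall the transfers carried by $E$. Let $t:W\to\A^1_S$ be affine and \'etale. Let $Z\subset W$ be a closed subscheme such that $z:Z\to S$ is finite and finitely presented. Since $dt$ trivializes $\Omega_{W/S}$, purity identifies $E^{p+2,q+1}_Z(W)$ with $\Hom(\one_Z,z^!\Sigma^{p,q}E)$. The counit $z_*z^!\to\mathrm{id}$ then gives the proper pushforward
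\[
\Tr:E^{p+2,q+1}_Z(W)\to E^{p,q}(S).
\]
Let $U\subseteq W$ be an open neighborhood of $Z$ and let $f$ be a unit on $U\smallsetminus Z$. Its symbol $[f]\in\one^{1,1}(U\smallsetminus Z)$ has a boundary $\partial[f]\in\one^{2,1}_Z(U)=\one^{2,1}_Z(W)$. Define
\[
\tr_f:E^{p,q}(W)\to E^{p,q}(S),\qquad\tr_f(x)=\Tr(\partial[f]\cdot x).
\]

\begin{lemma}\label{lem:tr}
These maps have the following properties.
\begin{enumerate}
\item The map $\tr_f$ commutes with base change in $S$. It is unchanged by enlarging $Z$ within $U$, and by pulling back along an \'etale map $W'\to U$ which is an isomorphism over $Z$.
\item If $c\in\OO(S)$ and $Z=t^{-1}(c)$ is the image of a section $s$, then $\tr_{t-c}=s^*$.
\item If $a,b$ are units on $U\smallsetminus Z$ and $m_\epsilon x=0$, then $\tr_{ab^m}(x)=\tr_a(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) consists of the standard compatibilities of purity and proper pushforward, see \cite[\S2]{DJK}. In (2), with the appropriate sign convention for $\partial$, the class $\partial[t-c]$ is the Thom class of the section. For (3), the stable splitting of $\G_m\times\G_m$ gives
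\[
[ab^m]=[a]+[b^m]+\eta[a][b^m].
\]
Since $[b^m]=m_\epsilon[b]$, the difference $[ab^m]-[a]$ is a multiple of $m_\epsilon$.
\end{proof}

\section{\'Etale neighborhoods of the line and compactifications}\label{sec:comp}

Let $(A,I)$ be a Henselian pair, and put $S=\spec(A)$ and $S_0=\spec(A/I)$. For an $S$-scheme $W$ write $W_0=W\times_SS_0$.

Consider an affine \'etale map $t:W\to\A^1_S$ which identifies $W_0$ with $\A^1_{S_0}$. The sections $0$ and $1$ of $\A^1_S$ lift uniquely to sections $s_0,s_1$ of $W$. Denote their images by $\Delta$ and $\Delta'$. A closed subset of $W$ disjoint from $W_0$ can be removed by inverting an element of $1+I\OO(W)$. So after shrinking $W$ we have
\[
t^{-1}(0)=\Delta,\qquad t^{-1}(1)=\Delta' .
\]
We then call $W$ a \emph{neighborhood of the line}. The limit of all such $W$ is $\spec(A\{t\})$.

Every closed point of $S$, and of $\spec(A\{t\})$, lies over $S_0$. Hence $s_0$, $s_1$ and the map $\spec(A\{t\})\to W$ factor through any open subscheme containing $W_0$.

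\subsection{A good compactification}
The boundary of a compactification of $W$ may contain whole components of fibers. We contract them by Zariski's argument \cite{Zar62}; compare \cite[\S6.7]{BLR}. The point is that no part of $W_0$ is lost.

\begin{lemma}\label{lem:comp}
Suppose that $A$ is noetherian, and let $W$ be a neighborhood of the line. There are an open subscheme $U\subseteq W$ containing $W_0$ and an open immersion $j:U\to C$ into a proper $S$-scheme, such that $C\smallsetminus U$ is finite over $S$ and $\OO_C(\Delta)$ is ample.
\end{lemma}
\begin{proof}
By Zariski's main theorem, $W$ is open in a scheme $P$ finite over $\P^1_S$. The section $\Delta$ is closed in $P$ and is an effective Cartier divisor. Let $\mathcal J$ be the ideal of $(P\smallsetminus W)_{\rm red}$. It is the unit ideal near $\Delta$, so there are exact sequences
\[
0\to\mathcal J((d-1)\Delta)\to\mathcal J(d\Delta)\to\OO(d\Delta)|_\Delta\to0 .
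\]
The last term is free on $t^{-d}$. As $\Delta$ is affine, the maps
\[
H^1(P,\mathcal J((d-1)\Delta))\to H^1(P,\mathcal J(d\Delta))
\]
are surjective. These are finite modules over a noetherian ring, so the maps are bijective for large $d$. For such $d$ there is a section $\phi$ of $\mathcal J(d\Delta)$ which generates along $\Delta$.

Together with the canonical section $1$ of $\OO(d\Delta)$, it defines a map $\psi=(\phi:1):P\to\P^1_S$. This map sends $P\smallsetminus W$ to the section $0$, and $\psi^{-1}(\infty)=d\Delta$. Let
\[
P\xrightarrow{\ c\ }C\to\P^1_S
\]
be its Stein factorization. The closed subset $C_\infty=c(P\smallsetminus W)$ lies over $0$, so it is finite over $S$. Put $U=c^{-1}(C\smallsetminus C_\infty)\subseteq W$. The fibers of the proper map $U\to C\smallsetminus C_\infty$ lie in the affine scheme $W$, so this map is finite. It is an isomorphism because $c_*\OO_P=\OO_C$. The divisor $d\Delta$ on $C$ is the preimage of $\infty$ under a finite map, so it is ample.

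Finally let $w\in W_0$ lie over $s\in S_0$. The fiber $W_s=\A^1_{k(s)}$ is open in $P_s$. The map $\psi$ is not constant on it, since it takes the value $\infty$ at the origin only. So $w$ is isolated in its $\psi$-fiber. The fibers of $c$ are connected, hence $c^{-1}c(w)=\{w\}$ and $w\in U$.
\end{proof}

\subsection{A pencil joining the two sections}

\begin{proposition}\label{prop:pencil}
Let $(A,I)$ be a Henselian pair, let $m\ge1$ be invertible in $A$, and let $W$ be a neighborhood of the line. There are an open subscheme $U\subseteq W$ containing $W_0$, a function $f\in\OO(U)$, and an integer $N=me+1$ with $e\ge1$, such that the following hold.
\begin{enumerate}
\item The function $(1-\tau)t^N+\tau f$ on $U\times\A^1$ defines an effective Cartier divisor $H$ which is finite and flat of degree $N$ over $S\times\A^1$.
\item The divisor of $f$ is $\Delta'+mD$, where $D$ is an effective Cartier divisor, finite and flat of degree $e$ over $S$.
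\item In $A\{t\}$ we have $f=(t-1)b^m$, where $b$ generates the ideal of $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
The pair $(A,I)$ is a filtered colimit of Henselizations of finitely generated $\Z[1/m]$-algebras, and $W$ descends to one of them. The conclusions are stable under base change. So we may assume that $A$ is noetherian. Take $j:U\to C$ as in Lemma~\ref{lem:comp}, and give $C_\infty=C\smallsetminus U$ its reduced structure.

We first show that $\Delta-\Delta'$ is divisible by $m$ in the relative Picard group $\Pic(C,C_\infty)$. This group is $H^1_{\text{\'et}}(C,\G)$, where $\G$ is the sheaf of units equal to $1$ on $C_\infty$ \cite[\S2]{SV96}. The Kummer sequence $1\to j_!\mu_m\to\G\to\G\to1$ gives an injection
\[
\Pic(C,C_\infty)/m\hookrightarrow H^2_{\text{\'et}}(C,j_!\mu_m)\cong H^2_{\text{\'et}}(C_0,j_!\mu_m).
\]
The isomorphism is Gabber's theorem that torsion sheaves on a proper scheme over a Henselian pair have the same cohomology as their restrictions to the closed fiber \cite[Corollary 1]{Gab94}.

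For any $S$-scheme $T$, a section $s\in U(T)$ has in the same way a class $\cl(s)\in H^2_{\text{\'et}}(C_T,j_!\mu_m)$, naturally in $T$. Apply this to the tautological section over $T=U_0=\A^1_{S_0}$. Its class lives on $C_0\times\A^1$, and it restricts to the classes of $s_0$ and $s_1$ at $0$ and $1$. These restrictions agree, by homotopy invariance of \'etale cohomology \cite[VI.4.20]{Milne}. This proves the divisibility.

We thus have a line bundle $M$ on $C$, trivialized on $C_\infty$, and an isomorphism $M^{\otimes m}\cong\OO(\Delta-\Delta')$ respecting the trivializations. By ampleness, for large $e$ the trivialization of $M(e\Delta)$ on $C_\infty$ extends to a global section $\sigma$. Let $D$ be its zero scheme. Let $\sigma'$ be the image of $\sigma^m$ under
\[
M^{\otimes m}(me\Delta)\cong\OO(N\Delta-\Delta')\subseteq\OO(N\Delta).
\]
It agrees with the canonical section $1$ on $C_\infty$. Put $f=t^N\sigma'|_U$.

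The section $(1-\tau)\cdot1+\tau\sigma'$ does not vanish on $C_\infty\times\A^1$, so its zero scheme is $H$. Hence $H$ is proper over $S\times\A^1$. It lies in the affine scheme $W\times\A^1$, so it is closed there and finite over $S\times\A^1$. A function with finitely many zeros on a smooth curve over a field is a nonzerodivisor. So $H$ is a relative Cartier divisor, and in particular it is flat. Its fiber at $\tau=0$ is $N\Delta$, so its degree is $N$. The same reasoning applies to $D$. The fiber of $H$ at $\tau=1$ is $\Delta'+mD$, so $D$ has degree $e$. This proves (1) and (2).

For (3), let $g\in A[t]$ be the characteristic polynomial of $t$ acting on $\OO(D)$. The map $A[t]/(g)\to\OO(D)$ is surjective modulo $I$, because $W_0=\A^1_{S_0}$. By Nakayama's lemma and a comparison of ranks it is an isomorphism. By (H1) and (H2),
\[
A\{t\}/(g)=A[t]/(g)\quad\text{and}\quad A\{t\}\otimes_{\OO(W)}\OO(D)=\OO(D).
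\]
So $g$ generates the ideal of $D$ in $A\{t\}$, and $f=u(t-1)g^m$ for a unit $u$ of $A\{t\}$.

Over a geometric point of $S_0$ the unit $u$ becomes a constant $\bar u$. The coefficient of $t^N$ in the polynomial $(1-\tau)t^N+\tau f$ is then $1-\tau+\tau\bar u$. By (1) it is nonzero for every value of $\tau$, so $\bar u=1$. Thus $u\in1+\sqrt{IA\{t\}}$, and (H2) gives $u=v^m$. Take $b=vg$.
\end{proof}

\section{Rigidity for cones}\label{sec:cones}

\begin{theorem}[Invariance under the Henselian disc]\label{thm:disc}
Let $R$ be a ring. Let $F$ be either a homotopy invariant torsion pseudo pretheory over $R$, or $E^{p,q}$ for a torsion spectrum $E\in\SH(R)$. For every Henselian pair $(A,I)$ with $A$ ind-smooth over $R$, we have
\[
e_0=e_1:F(A\{t\})\to F(A).
\]
\end{theorem}
\begin{proof}
Represent a given class by $x\in F(W)$, where $W$ is a neighborhood of the line. We must show that $s_0^*x=s_1^*x$.

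Suppose first that $F$ is a pseudo pretheory. Choose an invertible $m$ with $mx=0$ and apply Proposition~\ref{prop:pencil}. Restrict $\Tr_H(x)\in F(S\times\A^1)$ to $\tau=0$ and $\tau=1$. Homotopy invariance gives
\[
\Tr_{N\Delta}(x)=\Tr_{\Delta'+mD}(x).
\]
Any sum of the divisors $\Delta,\Delta',D$ is finite over $S$, so it lifts to a closed subscheme of $\spec(A\{t\})$. On that scheme all three divisors are principal. Hence Definition~\ref{def:pseudo}(3) applies to any two such sums, and the equation reads
\[
(me+1)s_0^*x=s_1^*x+m\Tr_D(x).
\]
As $mx=0$, this is the claim.

Now let $F=E^{p,q}$. Choose an invertible $m$ with $m_\epsilon x=0$ and apply Proposition~\ref{prop:pencil}. The transfer attached to $(1-\tau)t^N+\tau f$, with support $H$, shows that $\tr_{t^N}(x)=\tr_f(x)$. Since $t^N=t\cdot(t^e)^m$, Lemma~\ref{lem:tr} gives $\tr_{t^N}(x)=s_0^*x$.

Choose a neighborhood of the line $W'\to U$ on which $b$ is defined and $f=(t-1)b^m$. The scheme $Z=\Delta'+mD$ is Henselian along $Z_0$, so $W'\times_UZ\to Z$ has a section. Its complement is closed in $W'$ and misses $W'_0$. After shrinking $W'$, the map $W'\to U$ is therefore an isomorphism over $Z$. Computing on $W'$, Lemma~\ref{lem:tr} gives $\tr_f(x)=\tr_{t-1}(x)=s_1^*x$.
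\end{proof}

Let $R$, $I_0$ and $R^h$ be as in Lemma~\ref{lem:graded}, with $R$ finitely generated over $R_0$. Put $Y=\spec(R)$ and $Y^h=\spec(R^h)$, and let $i:O=\spec(R_0)\to Y$ be the vertex. The grading defines an action $\mu:\A^1\times Y\to Y$ of the multiplicative monoid. Call $E\in\SH(Y)$ \emph{conic} if $\mu^*E$ and $\pr^*E$ become isomorphic over $\G_m\times Y$.

\begin{theorem}[Contraction principle]\label{thm:contraction}
If $E\in\SH(Y)$ is torsion and conic, then the maps
\[
E^{*,*}(Y)\to E^{*,*}(Y^h)\to E^{*,*}(O)
\]
are isomorphisms.
\end{theorem}
\begin{proof}
Let $j:Y^\circ\to Y$ be the complement of $O$, and consider the localization triangle $j_!j^*E\to E\to i_*i^*E$. The statement holds for $i_*i^*E$, because $O\times_YY^h=O$. It remains to show that $E'=j_!j^*E$ has no cohomology on $Y$ or on $Y^h$.

We have $\mu^{-1}(Y^\circ)=\G_m\times Y^\circ$. Let $u$ be its inclusion into $\A^1\times Y$. Base change and the conic hypothesis give a map
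\[
\vartheta:\mu^*E'\simeq u_!u^*\mu^*E'\simeq u_!u^*\pr^*E'\to\pr^*E' .
\]
Over $t=0$ its source vanishes. Over $t=1$ it is an automorphism $\vartheta_1$ of $E'$.

Let $x\in(E')^{p,q}(Y^h)$. The map $\alpha$ of Lemma~\ref{lem:graded} covers $\mu$, so it carries $x$ to a class in $(\mu^*E')^{p,q}(R^h\{t\})$. Applying $\vartheta$ gives a class $y\in(E')^{p,q}(R^h\{t\})$, where the disc now has its usual $R$-algebra structure. We have $e_0(y)=0$ and $e_1(y)=\vartheta_1(x)$. Theorem~\ref{thm:disc} shows that $x=0$. The same argument with $R[t]$ in place of $R^h\{t\}$ gives the vanishing on $Y$.
\end{proof}

\begin{corollary}\label{cor:complete}
Let $A$ be an excellent Henselian local ring and let $E\in\SH(A)$ be torsion. Then $E^{*,*}(A)\to E^{*,*}(\widehat A)$ is an isomorphism.
\end{corollary}
\begin{proof}
By Popescu's theorem \cite{Pop86}, $\widehat A$ is a filtered colimit of smooth $A$-algebras. We may replace each of them by its Henselization at the preimage of the maximal ideal of $\widehat A$. This preimage is a rational point of the closed fiber. So each term becomes the Henselization of some $A[x_1,\dots,x_r]$ along $(\mathfrak m_A,x_1,\dots,x_r)$. By Theorem~\ref{thm:contraction} with $(R_0,I_0)=(A,\mathfrak m_A)$, each term has the same cohomology as $A$.
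\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\pi:X\to Y=\spec(R)$ be the given map, and put $\mathcal E=(\pi_*E_X)/n$. This spectrum is torsion by Example~\ref{ex:torsion}. The action map and the projection $\G_m\times Y\to Y$ are smooth, and $\pi$ pulls back to $1\times\pi$ along either one. By smooth base change, both pullbacks of $\pi_*E_X$ are $(1\times\pi)_*E_{\G_m\times X}$. So $\mathcal E$ is conic. For an ind-smooth $R$-algebra $A$, smooth base change and continuity give
\[
\mathcal E^{*,*}(A)=E^{*,*}(X\otimes_RA;\Z/n).
\]
Apply Theorem~\ref{thm:contraction} and Corollary~\ref{cor:complete}.
\end{proof}

\section{Rigidity for linearly reductive groups}\label{sec:groups}

In this section either $k$ is a field and $G$ is a linearly reductive affine group scheme of finite type over $k$, or $G$ is a finite group and $k=\Z[1/n|G|]$. In both cases $n$ is invertible in $k$. A \emph{representation} is a $G$-module which is free of finite rank over $k$. Taking invariants is exact, and every $G$-module is a quotient of a direct sum of representations.

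\subsection{Equivariant torsion theories}
Let $F$ be a presheaf of abelian groups on smooth affine $G$-schemes over $k$. For such a scheme $X=\spec(B)$ put $R=B^G$. Define a functor on smooth $R$-algebras by
\[
F_X(A)=F(B\otimes_RA),
\]
where $G$ acts trivially on $A$. This is a nonequivariant theory over the ring $R$, which is usually singular.

\begin{definition}\label{def:theory}
We call $F$ an \emph{equivariant torsion theory} if every $F_X$ is of one of the two kinds in Theorem~\ref{thm:disc}.
\end{definition}

\begin{example}[Equivariant pseudo pretheories]
These are defined in \cite[\S3]{HRO} by the equivariant versions of the axioms in Definition~\ref{def:pseudo}, which make sense for any $G$. Curves, divisors and trivializations over $R$ pull back to equivariant ones over $B$. Hence a homotopy invariant torsion equivariant pseudo pretheory is an equivariant torsion theory. This includes Bredon motivic cohomology and equivariant Suslin homology with $\Z/n$-coefficients.
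\end{example}

\begin{example}[Equivariant motivic spectra]
Let $k$ be a field and let $E$ belong to the category $\SH^G(k)$ of \cite{Hoy17}. Take $F=E^{p,q}(-;\Z/n)$. The pullback functor $\SH(R)\to\SH^G(X)$ has a right adjoint $\pi_*$. The functor $F_X$ is represented by $(\pi_*E_X)/n$, which is torsion by Example~\ref{ex:torsion}.
\end{example}

\begin{example}[Equivariant $K$-theory]\label{ex:K}
For a $G$-algebra $B$ and a representation $V$ put
\[
\Lambda_V(B)=(B\otimes_k\End V)^G .
\]
Exact sequences of $G$-vector bundles on $\spec(B)$ split, and every such bundle is a summand of some $B\otimes V$. So $K^G(B)$ is a filtered colimit of the spectra $K(\Lambda_V(B))$. The same holds for nonconnective $K$-theory $\mathbb K$. On associative $\Z[1/n]$-algebras, $\mathbb K/n$ is homotopy invariant and satisfies excision for ideals \cite[Proposition 1.6, Theorem 2.1]{Wei89}. Hence $\mathbb K^G/n$ has both properties.

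Restriction to $D$ followed by finite flat pushforward defines transfers. They satisfy Definition~\ref{def:pseudo}(3) by the additivity theorem, as in \cite[\S3]{HRO}. So each $\pi_i(\mathbb K^G/n)$ is an equivariant torsion theory.
\end{example}

\subsection{Smooth pairs}
Fix an equivariant torsion theory $F$. Let $Z\subseteq X=\spec(B)$ be closed and invariant, with ideal $J$. We write $X^h_Z=\spec(B\otimes_RR^h)$, where $R^h$ is the Henselization of $R=B^G$ along $J^G$.

\begin{proposition}\label{prop:linear}
Let $X$ be a $G$-vector bundle over a smooth affine $G$-scheme $Z$, and embed $Z$ as the zero section. Then restriction $F(X^h_Z)\to F(Z)$ is an isomorphism.
\end{proposition}
\begin{proof}
The grading of $B=\OO(X)$ commutes with $G$. So $R$ is graded and $J^G=R_+$. Scalar multiplication $B\to B[t]$ and the map $\alpha$ of Lemma~\ref{lem:graded} agree on $R$. Together they give an equivariant map
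\[
B\otimes_RR^h\to B\otimes_RR^h\{t\}.
\]
Its composite with $e_1$ is the identity. Its composite with $e_0$ corresponds to $X^h_Z\to Z\to X^h_Z$. By Theorem~\ref{thm:disc} applied to $F_X$, the latter induces the identity on $F(X^h_Z)$. So pullback along the projection is inverse to restriction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
We use Luna's fundamental lemma \cite{Luna}, \cite[Proposition 4.13]{AHR} in the following form. Let $X'\to X$ be an equivariant map of affine $G$-schemes of finite type. Suppose that it is \'etale along a closed invariant subscheme $Z'$, and maps $Z'$ isomorphically onto a closed subscheme $Z$. Then over a neighborhood of $Z'\git G$ in $X'\git G$, the map $X'\git G\to X\git G$ is \'etale and $X'$ is the pullback of $X$. In particular $(X')^h_{Z'}\cong X^h_Z$.

Let $\Gamma\subset Z\times X$ be the graph of the inclusion, with ideal $\mathfrak a$. By linear reductivity, the surjection $\mathfrak a\to\mathfrak a/\mathfrak a^2=\Omega_X|_Z$ has an equivariant $\OO(Z)$-linear splitting. This defines an equivariant map $\varphi:Z\times X\to T_X|_Z$ over $Z$. It is \'etale along $\Gamma$ and sends $\Gamma$ to the zero section.

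Choose an equivariant decomposition $T_X|_Z=T_Z\oplus\mathcal N$, and put $X'=\varphi^{-1}(\mathcal N)$. Then $X'\to\mathcal N$ is \'etale along $\Gamma$. So $X'$ is smooth there, with tangent space
\[
\{(v,w)\in T_zZ\oplus T_zX\mid w-v\in\mathcal N_z\}
\]
at $(z,z)$. This space projects isomorphically to $T_zX$, so $X'\to X$ is \'etale along $\Gamma$ as well. Luna's lemma gives isomorphisms $X^h_Z\cong(X')^h_\Gamma\cong\mathcal N^h_Z$ which are the identity on $Z$. Now apply Proposition~\ref{prop:linear}.
\end{proof}

\begin{corollary}[Equivariant Suslin rigidity]\label{cor:suslin}
Let $k$ be a field, let $B$ be a filtered colimit of smooth $G$-algebras, and let $J$ be an invariant ideal with $(B^G,J^G)$ Henselian. Let $X$ be a smooth affine $G$-scheme. If two equivariant maps $u,v:\spec(B)\to X$ agree modulo $J$, then
\[
u^*=v^*:F(X)\to F(B).
\]
\end{corollary}
\begin{proof}
Embed $X$ diagonally in $X\times X$. By (H1), the map $(u,v)$ lifts to $(X\times X)^h_X$. The two projections agree on the diagonal. By Theorem~\ref{thm:B}(1) they induce the same map $F(X)\to F((X\times X)^h_X)$.
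\end{proof}

\subsection{Arbitrary pairs}
Call a nonunital $G$-algebra $J$ \emph{$G$-Henselian} if $J^G$ is Henselian. By (H3), a Henselian ideal with an action of a finite group is $G$-Henselian. If $J$ is an invariant ideal of $B$, then $\Lambda_V(J)$ is an ideal of $\Lambda_V(B)$ with quotient $\Lambda_V(B/J)$.

\begin{lemma}\label{lem:low}
Let $J\subseteq B$ be a $G$-Henselian ideal. Then $K_0(\Lambda_V(B),\Lambda_V(J))=0$, and $K_1(\Lambda_V(B),\Lambda_V(J))$ is $n$-divisible.
\end{lemma}
\begin{proof}
The characteristic polynomial of $x\in\Lambda_V(B)$ has coefficients in $B^G$. So the commutative subring $B^G[x]$ is finite over $B^G$. Put $\mathfrak n=B^G[x]\cap\Lambda_V(J)$. The characteristic polynomial of an element of $\mathfrak n$ has all its lower coefficients in $J^G$. By Cayley--Hamilton, $\mathfrak n\subseteq\sqrt{J^GB^G[x]}$. Hence $(B^G[x],\mathfrak n)$ is Henselian by (H2).

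It follows that idempotents lift modulo $\Lambda_V(J)$. It also follows that $1+\Lambda_V(J)$ is a group in which every element is an $n$th power. Replacing $V$ by $V^{\oplus r}$ gives the same for matrices. So reduction modulo $\Lambda_V(J)$ is bijective on $K_0$ and surjective on $K_1$, which is the first claim. The second holds because relative $K_1$ is a quotient of the union of the groups $1+\Lambda_{V^{\oplus r}}(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Let $\Phi(J)$ be the fiber of $\mathbb K^G(B)/n\to\mathbb K^G(B/J)/n$. By excision (Example~\ref{ex:K}), it can be computed with $B=k\oplus J$. So $\Phi$ is a functor of nonunital $G$-algebras, and it takes short exact sequences to fiber sequences. We show by induction on $i\ge1$ that $\pi_i\Phi(J)=0$ for all $G$-Henselian $J$. The case $i=1$ is Lemma~\ref{lem:low}.

Choose a surjection $M\to J$ from a direct sum of representations. Put $R=\Sym(M)^G$, and let $R^h$ be its Henselization along $R_+$. Let $P$ be the kernel of the augmentation $\Sym(M)\otimes_RR^h\to k$. Then $P^G=R_+R^h$, so $P$ is $G$-Henselian. Proposition~\ref{prop:linear} and a filtered colimit over finite subsums of $M$ show that $\Phi(P)=0$.

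The map $R\to k\oplus J^G$ extends to $R^h$ by (H1) and (H3). We obtain a surjection $P\to J$. Its kernel $J'$ is $G$-Henselian by (H2). Therefore $\pi_{i+1}\Phi(J)\cong\pi_i\Phi(J')=0$, which completes the induction.

By the proof of Lemma~\ref{lem:low}, the fiber of $K^G(B)\to K^G(B/J)$ is concentrated in degrees $\ge1$, where it agrees with the nonconnective fiber. Its homotopy groups mod $n$ vanish in degree $1$ by that lemma, and in degrees $\ge2$ by the above.
\end{proof}

\section{On the equivariant Gersten complex}\label{sec:gersten}

Let $G$ be a finite group whose order is invertible in the field $k$. Let $V$ be a representation, viewed as an affine space. Suppose that $G$ acts freely outside a closed subset of codimension $c$. Put $R=k[V]^G$, and let $R^h$ be its Henselization at the origin, so that $k[V]\otimes_RR^h=\OO^h_{V,0}$. Let $X\subseteq\spec(R)$ be the quotient of the free locus. For $i<c$, the Chow group $\CH^i(BG)$ is by definition $\CH^i(X)$ \cite{Tot99}. In this situation the contraction principle gives an integral statement.

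\begin{theorem}\label{thm:chow}
For $0<i<c$, pullback is an isomorphism
\[
\CH^i(BG)\xrightarrow{\ \cong\ }\CH^i(\spec(R^h)).
\]
\end{theorem}
\begin{proof}
Put $X^h=X\otimes_RR^h$ and $n=|G|$. Since $i<c$, the map in question is $\CH^i(X)\to\CH^i(X^h)$. The scheme $X$ is smooth and $X^h$ is a limit of \'etale $X$-schemes. So both groups are motivic cohomology groups. By Theorem~\ref{thm:A}, the relative motivic cohomology groups of $X^h\to X$ are uniquely $n$-divisible. Hence the kernel of our map is $n$-divisible, and its cokernel has no $n$-torsion.

The schemes $X$ and $X^h$ have finite \'etale covers of degree $n$ by open subschemes of $V$ and of $\spec(\OO^h_{V,0})$. These have $\CH^i=0$, in the second case by Quillen's theorem \cite[\S7, Theorem 5.11]{Qui73}. So $n$ kills both Chow groups, and the kernel and cokernel vanish.
\end{proof}

The Gersten complex for $K^G_i$ of $\OO^h_{V,0}$ has in degree $p$ the sum of the groups $K^{G_x}_{i-p}(k(x))$ over the orbits of points $x$ of codimension $p$. It is shown in \cite[\S6]{HRO} that the equivariant Gersten sequence can fail to be exact at its first term. Theorem~\ref{thm:chow} computes the failure at the other end.

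\begin{corollary}
For $0<i<c$, the cohomology in degree $i$ of the Gersten complex for $K_i^G$ of $\OO^h_{V,0}$ is $\CH^i(BG)$.
\end{corollary}
\begin{proof}
The complex ends in degree $i$. All points of codimension at most $i$ lie in the free locus. By Galois descent, the last differential is the divisor map
\[
\bigoplus_{y\in(X^h)^{(i-1)}}k(y)^*\to\bigoplus_{y\in(X^h)^{(i)}}\Z .
\]
Its cokernel is $\CH^i(X^h)$.
\end{proof}

For instance, let $G=\Z/2\Z$ act on $\A^d$ by $-1$. Then for every $0<i<d$ the Gersten complex for $K_i^G$ has cohomology $\Z/2\Z$ in degree $i$.

\end{document}
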